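\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\fgen}{\mathcal F_{\delta,\mathrm{gen}}}
\newcommand{\hgen}{H^\infty_{\delta,\mathrm{gen}}}
\newcommand{\hm}{H^\infty_{\mathbf m}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
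\newcommand{\Tr}{\operatorname{Tr}}

\title{Localization and the Oka extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\delta$ be an $m$-tuple of holomorphic functions that defines a compact analytic polyhedron $K_\delta$, and let $f$ be holomorphic near $K_\delta$. With no further hypothesis on $\delta$, we prove that $f=\Phi\circ\delta$ for some $\Phi$ of finite Schur--Agler norm on the polydisk if and only if this equation has uniformly bounded solutions on the hyperbolic balls of some fixed radius. It also suffices to test $f$ on matrices of each size separately. We show that bounding, spectrally determining and utile are the same condition, answering a question of Agler and McCarthy, and we characterize this condition geometrically.
\end{abstract}

\section{Introduction}

In \cite{AM}, Agler and McCarthy attached to each analytic polyhedron an algebra of holomorphic functions, normed by evaluation on commuting matrices. They used it to prove a version of Oka's extension theorem \cite{Oka} with precise bounds, continuing their work with Young on polynomial polyhedra \cite{AMY}. Their theorem assumes that the functions defining the polyhedron are strictly bounding, which forces these functions to embed a neighborhood of the closed polyhedron.

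We shall go further in two ways. First, we shall answer the question left open in \cite{AM}, by showing that bounding alone puts every function holomorphic near the closed polyhedron into the algebra. Secondly, and this is the main work, we shall drop the hypothesis altogether, and determine for an arbitrary analytic polyhedron which of these functions are in the algebra. The criterion is local and involves no operators.

Throughout, $U$ is a domain of holomorphy in $\C^d$ and $\delta\in O(U)^m$. We put $G_\delta=\delta^{-1}(\D^m)$ and $K_\delta=\delta^{-1}(\overline{\D}^m)$, and assume that $G_\delta$ is nonempty and $K_\delta$ is compact. Let $\fgen$ consist of all commuting $d$-tuples $T$ of $N\times N$ matrices, for all $N$, that have $N$ distinct joint eigenvalues in $G_\delta$ and satisfy $\|\delta_l(T)\|\le1$ for each $l$. The functions on $G_\delta$ for which
\[
\|f\|_{\delta,\mathrm{gen}}=\sup_{T\in\fgen}\|f(T)\|
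\]
is finite form a Banach algebra $\hgen$. The Schur--Agler norm $\|\Phi\|_m$ of $\Phi\in O(\D^m)$ is the supremum of $\|\Phi(S)\|$ over commuting $m$-tuples of contractions with spectrum in $\D^m$, and $\hm$ is the algebra on which it is finite. The two algebras are related as follows.

\begin{theorem}[{\cite[Theorem 3.11]{AM}}]\label{thm:AM}
Let $E\subseteq G_\delta$ and $f:E\to\C$. Then $\|f(T)\|\le1$ for all $T\in\fgen$ with spectrum in $E$ if and only if $f=\Phi\circ\delta$ on $E$ for some $\Phi$ with $\|\Phi\|_m\le1$.
\end{theorem}

Following \cite{AM}, we call $\delta$ \emph{utile} if $\hgen$ contains every function holomorphic near $K_\delta$. We call it \emph{bounding} if $\fgen$ is bounded, and \emph{strictly bounding} if $t\delta$ is bounding for some $t<1$. It is \emph{spectrally determining} if it is bounding and every countable direct sum of members of $\fgen$ has Taylor spectrum in $K_\delta$. Agler and McCarthy proved that utile is equivalent to spectrally determining, and that both follow from strictly bounding. They asked whether bounding suffices \cite[Question 4.7]{AM}, having shown that it does when $\delta$ is polynomial.

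The following example shows the kind of behavior we want to allow.

\begin{example}\label{ex:node}
Let $U=2\D$ and
\[
\delta(\lambda)=\Big(\lambda^2,\ \lambda\,\frac{2\lambda-1}{2-\lambda}\Big).
\]
Then $G_\delta=\D$ and $\delta(1)=\delta(-1)$. So $\delta$ is not strictly bounding, and no solution of $\lambda=\Phi(\delta(\lambda))$ is continuous on $\overline{\D}^2$. However, the two branches of $\delta(\D)$ that meet at $(1,1)$ stay apart in the hyperbolic metric. We shall see in Section~\ref{sec:oka} that this makes $\delta$ utile.
\end{example}

\subsection{Main results}

For $c\in\D^m$ and $0<r<1$, let
\[
\mu_c(z)=\Big(\frac{z_l-c_l}{1-\overline{c_l}z_l}\Big)_{l=1}^m,
\qquad B(c,r)=\mu_c^{-1}(r\D^m).
\]

\begin{theorem}\label{thm:main}
Let $f$ be holomorphic on a neighborhood of $K_\delta$. The following are equivalent.
\begin{itemize}
\item[(a)] $f\in\hgen$. Equivalently, $f=\Phi\circ\delta$ on $G_\delta$ for some $\Phi\in\hm$, which can be chosen with $\|\Phi\|_m=\|f\|_{\delta,\mathrm{gen}}$.
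\item[(b)] $f=\Phi\circ\delta$ on $G_\delta$ for some $\Phi\in H^\infty(\D^m)$.
\item[(c)] There are $r$ and $M$ such that, for every $c\in\D^m$, some $F\in O(B(c,r))$ with $|F|\le M$ satisfies $f=F\circ\delta$ on $\delta^{-1}(B(c,r))$.
\item[(d)] For each $N$, the norms $\|f(T)\|$ are bounded as $T$ ranges over the $N\times N$ tuples in $\fgen$.
\end{itemize}
\end{theorem}

The bound in (d) may depend on $N$ in any way. The variety $\delta(G_\delta)$ may have any dimension and any singularities, and need not be transverse to the boundary of the polydisk.

\begin{theorem}\label{thm:utile}
The following are equivalent.
\begin{itemize}
\item[(a)] $\delta$ is utile.
\item[(b)] $\delta$ is spectrally determining.
\item[(c)] $\delta$ is bounding.
\item[(d)] For each $N$, the $N\times N$ tuples in $\fgen$ form a bounded set.
\item[(e)] For some $r$ there are uniformly bounded holomorphic maps $\Psi_c:B(c,r)\to\C^d$, $c\in\D^m$, such that $\Psi_c(\delta(\lambda))=\lambda$ whenever $\delta(\lambda)\in B(c,r)$.
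\end{itemize}
\end{theorem}

In Section~\ref{sec:bounding} we prove that the first three conditions of Theorem~\ref{thm:utile} are equivalent. Section~\ref{sec:sub} contains the real geometry we need. In Section~\ref{sec:loc} we prove an inequality for commuting contractions, Theorem~\ref{thm:loc}, which recovers the norm of an operator from the norms of its products with a family of functions $a_c$ satisfying $a_c(c)=1$. In Section~\ref{sec:den} we construct such a family consisting of denominators for $f$. In Section~\ref{sec:oka} we deduce both theorems and give examples.

\subsection{Bounded extensions}

Bounded functions on a subvariety of the polydisk need not have bounded extensions \cite{Al}. Henkin and Polyakov \cite{HP} proved that they do under transversality assumptions; see also \cite{AAC}. For curves there are the results of Stout on analytic disks \cite{St} and of Knese on distinguished varieties \cite{Kn}. Dritschel, Est\'evez and Yakubovich \cite{DEY} obtained extensions in $\hm$ from curves that satisfy injectivity and nondegeneracy conditions at the boundary. These theorems treat all bounded functions on special varieties. Theorem~\ref{thm:main} treats functions that are analytic across the boundary, on all the varieties $\delta(G_\delta)$.

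The closest precedent we know for condition (c) is the work of Alexandre and Mazzilli \cite{AlM} on hypersurfaces in strictly pseudoconvex domains. There, uniformly bounded extensions to Koranyi balls are used to construct an extension in BMO.

\section{Bounding implies utile}\label{sec:bounding}

\begin{lemma}\label{lem:proper}
Every neighborhood of $K_\delta$ in $U$ contains an open set $W\supseteq K_\delta$ that $\delta$ maps properly into $R\D^m$ for some $R>1$.
\end{lemma}

\begin{proof}
Let $\Omega\supseteq K_\delta$ be open and relatively compact in the given neighborhood. There is $R>1$ with $\max_l|\delta_l|\ge R$ on $\partial\Omega$. Take $W=\Omega\cap\delta^{-1}(R\D^m)$.
\end{proof}

The next proof uses Oka's device of passing to a graph.

\begin{theorem}\label{thm:bounding}
The conditions bounding, spectrally determining and utile are equivalent.
\end{theorem}

\begin{proof}
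Bounding means that the coordinate functions $\lambda^j$ lie in $\hgen$, and it follows from either of the other conditions. Assume that $\delta$ is bounding, let $f$ be holomorphic near $K_\delta$, and choose $W$ in the domain of $f$ by Lemma~\ref{lem:proper}. By properness, $\Gamma=\{(\lambda,\delta(\lambda)):\lambda\in W\}$ is a closed submanifold of $\C^d\times R\D^m$.

If $H\in O(\C^d\times R\D^m)$, then substituting $(\lambda,\delta)$ in its Taylor series gives an absolutely convergent series in $\hgen$, because $\|\delta_l\|_{\delta,\mathrm{gen}}\le1<R$. By Cartan's extension theorem, $f=H(\lambda,\delta)$ for some such $H$. So $\delta$ is utile.

Let $\chi$ be a character of $\hgen$. If $H$ vanishes on $\Gamma$, then $H(\chi(\lambda),\chi(\delta))=\chi(H(\lambda,\delta))=0$. By Cartan's Theorem A, $(\chi(\lambda),\chi(\delta))\in\Gamma$, and hence $\chi(\lambda)\in K_\delta$. So for $\alpha\notin K_\delta$ there are $g_j\in\hgen$ with $\sum_jg_j(\lambda^j-\alpha^j)=1$. If $T=\oplus_nT_n$ with $T_n\in\fgen$, the bounded operators $Y_j=\oplus_ng_j(T_n)$ commute with $T$ and satisfy $\sum_jY_j(T^j-\alpha^j)=1$. Thus $\alpha$ is not in the Taylor spectrum of $T$.
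\end{proof}

\section{Some Subanalytic Geometry}\label{sec:sub}

We call a set or function \emph{definable} if it is globally subanalytic. This class contains the semialgebraic sets and the restrictions of real analytic functions to compact semialgebraic sets, and is closed under first order definitions. A \emph{definable family} is the family of fibers of a definable object over a parameter $p$. We shall use the standard facts in \cite{DM}: decomposition into finitely many analytic cells, definable choice, curve selection, Puiseux expansions in one variable, the inequality $\dim(\overline M\setminus M)<\dim M$, and the generic validity of Whitney's condition (a). We also need the preparation theorem of Parusi\'nski \cite{Pa} and Lion and Rolin \cite{LR}.

\begin{theorem}\label{thm:prep}
Let $g(p,x)$ be a definable real function, where $x\in\R$. Its domain is a finite union of cells, each of which is either the graph of a function of $p$ or has open intervals as fibers. On each cell of the second type,
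\[
g=a(p)\,|x-\theta(p)|^{q_0}\,
V\big(b_1(p)|x-\theta(p)|^{q_1},\dots,b_k(p)|x-\theta(p)|^{q_k}\big).
\]
Here $a,\theta,b_j$ are definable, $x\ne\theta(p)$, the $q_j$ are rational, $V$ is positive and analytic near $[-1,1]^k$, and its arguments lie in $[-1,1]$.
\end{theorem}

In particular $|\partial_xg|\le C|g|/|x-\theta(p)|$ on such a cell. The next lemma is a form of the known fact that definable functions are piecewise linear on a logarithmic scale; compare \cite{vdD}. Exponentials, products and inequalities of vectors are taken coordinatewise.

\begin{lemma}\label{lem:affine}
Let $g_p$ be a definable family of positive functions on $(0,\infty)^q$ such that $D_p(s)=\log g_p(e^s)$ is $1$-Lipschitz in the sup norm. There are $C$ and $\theta_1,\dots,\theta_k\in\mathbb Q^q$ such that, for each $p$, there are $\gamma_1,\dots,\gamma_k\in\R$ with
\[
\min_j|D_p(s)-\gamma_j-\theta_j\cdot s|\le C,\qquad s\in\R^q.
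\]
\end{lemma}

\begin{proof}
We show by induction on $q$, without the Lipschitz assumption, that this holds outside a bounded number of slabs of bounded width. That is enough, since every point is within a bounded distance of the complement of the slabs.

The case $q=0$ is trivial. Write $r=e^s=(r',r_q)$. By Theorem~\ref{thm:prep}, on each of finitely many cells $g_p$ is comparable to $a(r')|r_q-\theta(r')|^{q_0}$. Apply the inductive hypothesis to all the functions $|a|$ and $|\theta|$, redefined to be $1$ where they are zero or undefined. For each affine function $\Lambda(s')$ used to approximate some $\log|\theta|$, remove also the slab $|s_q-\Lambda(s')|\le C+1$. On what remains, $|r_q-\theta|$ is comparable to $r_q$ or to $|\theta|$, and the assertion follows.
\end{proof}

\begin{definition}
A definable subset of $\R^q$ is \emph{null} if it contains no definable $C^1$ arc whose velocity has all its entries positive.
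\end{definition}

This cone condition is familiar from the theory of interpolation sets in the torus \cite{BS}. A null subset of $\R$ is finite.

\begin{lemma}\label{lem:null}
Let $q\ge2$. A null subset of $\R^q$ is a finite union of definable sets of two kinds:
\begin{itemize}
\item[(i)] sets whose projection along some coordinate axis is null in $\R^{q-1}$;
\item[(ii)] graphs $M=\{(\phi(x'),x'):x'\in\Omega\}$, where $\phi$ is analytic on the open set $\Omega$, all $\partial_j\phi$ are negative, and
\begin{equation}\label{eq:logder}
|\partial_k\partial_j\phi(x')|\le C|\partial_j\phi(x')|/\rho
\quad\text{whenever } x'+(-\rho,\rho)e_k\subseteq\Omega.
\end{equation}
\end{itemize}
In case (ii), $\overline M\setminus M$ is a finite union of sets of kind (i). For a definable family of null sets, the pieces can be taken from finitely many definable families, with $C$ independent of the parameter.
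\end{lemma}

\begin{proof}
Decompose the set into cells, treating $x_1$ as the last variable. No tangent vector to a cell has all its entries positive. By separation, at each point there is a nonzero normal vector $\nu\ge0$. Let $\Sigma_l$ be the part of the cell where some such $\nu$ has $\nu_l=0$. Its projection along the $l$-th axis is null. Indeed, an arc with positive velocity in the projection would lift to a definable arc in $\Sigma_l$, which is $C^1$ on a subinterval, and whose velocity is not orthogonal to $\nu$.

If the cell has codimension at least two, we can move $\nu$ along an independent normal direction until one entry vanishes. So the $\Sigma_l$ cover the cell. Thus every null set of codimension at least two is a finite union of sets of kind (i).

If the cell has codimension one, what is left after removing the $\Sigma_l$ is a graph over an open set, with all $\partial_j\phi<0$. Apply Theorem~\ref{thm:prep} to each $\partial_j\phi$ in each variable $x_k$. Delete from the domain the closures of the cells of the first type and of the graphs of the functions $\theta$. Then \eqref{eq:logder} holds, and the part of the graph that was discarded is null and has codimension at least two.

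The set $\overline M\setminus M$ also has codimension at least two. At a generic point of any definable arc in it, Whitney's condition (a) puts the velocity in a limit of tangent hyperplanes to $M$. Such a limit has a nonzero normal $\nu\ge0$, so $\overline M\setminus M$ is null. All these constructions can be made with parameters.
\end{proof}

\section{Localization}\label{sec:loc}

This section is about commuting contractions, and $\delta$ plays no part in it.

\begin{definition}
A \emph{tame family} is a family of functions on $\overline{\D}^m$ of the form
\[
a_c(z)=\sum_\beta A_\beta(c,z)\,\mu_c(z)^\beta,\qquad c\in\D^m,
\]
where the sum is finite and, for some $R>1$, each $A_\beta$ is a bounded definable function on $\D^m\times R\D^m$ that is holomorphic in $z$.
\end{definition}

The components of $\mu_c$ have Schur--Agler norm one. So the Cauchy estimates give
\begin{equation}\label{eq:tame}
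\sup_c\|a_c\|_m<\infty.
\end{equation}

\begin{theorem}\label{thm:loc}
Let $(a_c)$ be a tame family with $a_c(c)=1$ for all $c$. There is a constant $C$ such that
\[
\|X\|\le C\sup_{c\in\D^m}\|a_c(S)X\|
\]
whenever $S$ is a commuting $m$-tuple of contractive matrices with spectrum in $\D^m$, and $X$ commutes with $S$.
\end{theorem}

The proof occupies the rest of the section. Suppose that the theorem fails. Then there are $S_n$ and $X_n$ with
\begin{equation}\label{eq:fail}
\|X_n\|\to\infty,\qquad \sup_c\|a_c(S_n)X_n\|\le2.
\end{equation}
By \eqref{eq:tame} we can arrange, by adding small scalars, that the $X_n$ are invertible. There are unit vectors $u_n$ with $X_n^{-1}u_n\to0$, and any such vectors are nearly annihilated by all the $a_c(S_n)$. We shall modify them until they are approximate joint eigenvectors, on a scale so fine that some $a_c(S_n)$ acts on them like a nonzero scalar.

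\subsection{Consistent sets}

Fix a free ultrafilter on the positive integers. From now on we suppress $n$. All objects may depend on $n$, except for the constants $C$ and those that are called \emph{fixed}. Limits, boundedness, $O$ and $o$ refer to the ultrafilter, and an assertion is only required to hold for a set of $n$ in the ultrafilter. By \emph{diagonalizing} we mean the following principle: given countably many such assertions, if each finite set of them is satisfied by some sequence, then one sequence satisfies them all.

Let $\A$ be the commutative unital algebra generated by $S$ and $X$.

\begin{definition}
A finite set $\Y$ of sequences in $\A$ is \emph{consistent} if there is a unit vector $u$, called a \emph{witness}, such that $Yu\to0$ for all $Y\in\Y$. We say that further elements can be \emph{adjoined} to $\Y$ if the enlarged set is consistent.
\end{definition}

The elements of $\Y$ need not be bounded. Let $\mathcal K(\Y)$ be the space of bounded sequences $u$ with $Yu\to0$ for all $Y\in\Y$, with the seminorm $\lim\|u\|$. Every bounded $B\in\A$ acts on it. The next lemma is a version of the projection property of the approximate point spectrum \cite{SZ}.

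\begin{lemma}\label{lem:proj}
Let $\Y$ be consistent and let $B\in\A$ be bounded. Then $B-\zeta$ can be adjoined for some fixed $\zeta$ with $|\zeta|=\lim_{k}\|B^k\|_{\mathcal K(\Y)}^{1/k}$.
\end{lemma}

\begin{proof}
On the Hausdorff completion of $\mathcal K(\Y)$, a point $\zeta$ of largest modulus in the spectrum of $B$ is an approximate eigenvalue. So for each $k$ there is a unit vector $u$ with $\|(B-\zeta)u\|<1/k$ and $\|Yu\|<1/k$ for all $Y\in\Y$. Now diagonalize.
\end{proof}

\begin{lemma}\label{lem:select}
Let $u$ be a witness for $\Y$. Let $\beta_\alpha,\psi_\alpha,Z_{\alpha,1},\dots,Z_{\alpha,q}\in\A$ depend measurably on a point $\alpha$ of a space with measure $\nu$, where $q\ge0$ is fixed and $\|\psi_\alpha\|\le1$. Suppose that
\begin{itemize}
\item[(i)] $\int\|\beta_\alpha v\|^2d\nu\le C\|v\|^2$ for all $v$;
\item[(ii)] $\int\|Z_{\alpha,j}\beta_\alpha u\|^2d\nu\to0$ for each $j$;
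\item[(iii)] there is a fixed $b>0$ with $\lim\int\|\psi_\alpha^N\beta_\alpha u\|^2d\nu\ge b^N$ for every fixed $N\ge1$.
\end{itemize}
Then, for some $\alpha$ and some fixed $\zeta\ne0$, the elements $Z_{\alpha,1},\dots,Z_{\alpha,q}$ and $\psi_\alpha-\zeta$ can be adjoined to $\Y$.
\end{lemma}

\begin{proof}
Put $\Y_\alpha=\Y\cup\{Z_{\alpha,1},\dots,Z_{\alpha,q}\}$ and $v_\alpha=\beta_\alpha u$. By (i), (ii) and commutativity, $\int\sum_{Y\in\Y_\alpha}\|Yv_\alpha\|^2d\nu\le\varepsilon$, where $0<\varepsilon\to0$. Fix $N$. Comparing integrals, we find $\alpha$ with
\[
\|\psi_\alpha^Nv_\alpha\|^2>\frac{b^N}{C+2}
\Big(\|v_\alpha\|^2+\varepsilon^{-1}\sum_{Y\in\Y_\alpha}\|Yv_\alpha\|^2\Big).
\]
The left side is at most $\|v_\alpha\|^2$, so $v_\alpha/\|v_\alpha\|$ is a witness for $\Y_\alpha$. Moreover $\|\psi_\alpha^N\|_{\mathcal K(\Y_\alpha)}>b_1^N$, where $b_1=(b/(C+3))^{1/2}$.

Taking $N=k!$ and using submultiplicativity, we get $\|\psi_\alpha^j\|_{\mathcal K(\Y_\alpha)}>b_1^j$ for all $1\le j\le k$. Diagonalize over $\alpha$ and the witnesses that exhibit these inequalities. This gives one $\alpha$ for which $\Y_\alpha$ is consistent and $\|\psi_\alpha^j\|_{\mathcal K(\Y_\alpha)}\ge b_1^j$ for all $j$. Apply Lemma~\ref{lem:proj}.
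\end{proof}

We now move to the upper half-plane $\Pi$. Let $g(w)=(1-iw)^{-1}$. If $L\in\A$ is dissipative, meaning that $\im L\ge0$, then $\|2g(L)-1\|\le1$. Suppose that $g(L)-\gamma$ can be adjoined to $\Y$, with $\gamma\ne0$ fixed. Then $\gamma=g(\omega)$ for some $\omega$ with $\im\omega\ge0$, and
\begin{equation}\label{eq:unb}
L-\omega\ \text{ can be adjoined to }\Y.
\end{equation}
Indeed $(L-\omega)g(L)=(g(L)-\gamma)/(i\gamma)$, so we can replace the witness $u$ by $g(L)u/\|g(L)u\|$.

The set $\{X^{-1}\}$ is consistent. Adjoin $S_l-\zeta_l$ for each $l$, by Lemma~\ref{lem:proj}. Write $\zeta_l=\tau_l|\zeta_l|$ with $|\tau_l|=1$, and let $\kappa_l=\tau_l(2g-1)$, a M\"obius map of $\Pi$ onto $\D$. The matrices $T_l=\kappa_l^{-1}(S_l)$ are dissipative and have spectrum in $\Pi$. By \eqref{eq:unb} we can adjoin $T_l-ih_l$ for each $l$, with $h_l\ge0$ fixed.

Call an index $l$ \emph{interior} for $\Y$ if $\Y$ contains $(T_l-z_l^0)/\im z_l^0$ for some $z_l^0\in\Pi$. Among the consistent sets that contain $X^{-1}$ and all the $T_l-ih_l$, choose $\Y_0$ with as many interior indices as possible. Let $J_0$ be the set of remaining indices. \emph{All consistent sets will henceforth contain $\Y_0$.} By maximality, if $l\in J_0$, $x\in\R$, $t>0$, and $\omega$ is fixed with $\im\omega\ge0$, then
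\begin{equation}\label{eq:real}
(T_l-x)/t-\omega\ \text{ can be adjoined only if }\omega\in\R.
\end{equation}
In particular $h_l=0$ for $l\in J_0$.

\begin{definition}
Let $J\subseteq J_0$. A \emph{box} in $\R^J$ is a set $Q(x,t)=\prod_{l\in J}(x_l-t_l,x_l+t_l)$ with all $t_l>0$. We say that $\Y$ is \emph{confined} to this box if it contains $(T_l-x_l)/t_l$ for all $l\in J$. We say that $\Y$ \emph{avoids} $\Sigma\subseteq\R^J$ if some consistent enlargement of $\Y$ is confined to a box disjoint from $\Sigma$. If every consistent set avoids $\Sigma$, we call $\Sigma$ \emph{avoidable}.
\end{definition}

Thus $\Y_0$ is confined to $(-1,1)^{J_0}$. Multiplying the $t_l$ by fixed positive numbers does not affect consistency. If a consistent set is confined to two intervals in the same variable, of radii $t\le t'$, then their centers differ by $o(t')$, so the middle half of the shorter lies in both. We can therefore always take a new box to lie inside the earlier ones. It follows that the union of a bounded number of avoidable sets is avoidable, and so is a set that has an avoidable coordinate projection.

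\subsection{Avoiding null sets}

Let $J\subseteq J_0$ be nonempty. Relabel so that $J=\{1,\dots,p\}$, and write $x=(x_1,x')$ and $T'=(T_2,\dots,T_p)$. The next two lemmas use only \eqref{eq:real} and the fact that the $T_l$ are dissipative with spectrum in $\Pi$. They therefore remain true after a \emph{rescaling} $T_l\mapsto(T_l-x_l)/t_l$.

The first lemma rests on a square function estimate, in the spirit of \cite{Mc}, for the distance to a curved hypersurface.

\begin{lemma}\label{lem:hyp}
Let $\Y$ be consistent and confined to $(-1,1)^p$. Let $\phi$ be a real $C^2$ function on $(-1,1)^{p-1}$ with
\[
\phi(0)\to0,\qquad C^{-1}\le-\partial_j\phi\le C,\qquad|\partial_k\partial_j\phi|\le C.
\]
Then there is $y\in\R^p$, with $y\to0$ and $t=|y_1-\phi(y')|>0$, such that the elements $(T_l-y_l)/t$, $1\le l\le p$, can be adjoined.
\end{lemma}

\begin{proof}
Use a cutoff function to patch $\phi$, outside a small fixed ball, to its affine approximation at $0$. We may then assume that the bounds hold on $\R^{p-1}$, with a larger $C$. For $\xi\in\R^{p-1}$ put
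\[
L_\xi=T_1-\phi(\xi)-\nabla\phi(\xi)\cdot(T'-\xi).
\]
Then $0\le\im T_l\le C\im L_\xi$ for $l\le p$. When $p=1$, integrals in $\xi$ are to be omitted.

\smallskip
\emph{Step 1: localizing in $T'$.} For $s>0$ and $N\ge1$ let
\[
E_{s,N}(\xi)=s^{-(p-1)/2}\prod_{j=2}^pg\big((T_j-\xi_j)/s\big)^N.
\]
Since $(N-1)!\,g(w)^N=\int_0^\infty\sigma^{N-1}e^{-\sigma}e^{i\sigma w}d\sigma$, Plancherel's theorem gives
\begin{equation}\label{eq:planch}
\int\|E_{s,N}(\xi)v\|^2d\xi=\int_{\sigma\ge0}\|e^{i\sigma\cdot T'/s}v\|^2
\prod_{j=2}^p\frac{2\pi\sigma_j^{2N-2}e^{-2\sigma_j}}{(N-1)!^2}\,d\sigma.
\end{equation}
The operators $e^{i\sigma\cdot T'/s}$ are contractions. Let $E_s$ be the positive multiple of $E_{s,3}$ for which the measure on the right becomes a probability measure. Then $\int\|E_s(\xi)v\|^2d\xi\le\|v\|^2$. If $M_\xi$ is a monomial of degree $k\le2$ in the $T_j-\xi_j$, the identity $wg(w)=i(1-g(w))$ and the case $N=1$ of \eqref{eq:planch} give
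\begin{equation}\label{eq:moment}
\int\|M_\xi E_s(\xi)v\|^2d\xi\le Cs^{2k}\|v\|^2.
\end{equation}

For a fixed polynomial $q$ with $q(0)=0$, write $q_\xi=q(g(L_\xi/t))$ and
\[
\cN_q(t,s;v)=\int\|q_\xi E_s(\xi)v\|^2d\xi.
\]
We claim that, for $s,s'\in[t^{2/3},4t^{2/3}]$,
\begin{equation}\label{eq:change}
|\cN_q(t,s;v)-\cN_q(t,s';v)|\le C_q\,t^{1/3}\|v\|^2.
\end{equation}

As $\|L_\xi q_\xi\|\le C_qt$, we have $\im\langle T_jq_\xi v,q_\xi v\rangle\le C_qt\|v\|^2$ for all $v$. Differentiating $\|e^{i\tau\sigma\cdot T'/s'}q_\xi v\|^2$ with respect to $\tau\in[0,1]$, we get
\[
0\le\|q_\xi v\|^2-\|e^{i\sigma\cdot T'/s'}q_\xi v\|^2\le C_q|\sigma|(t/s')\|v\|^2.
\]
Apply this to $E_s(\xi)v$ and use \eqref{eq:planch}. It follows that $\cN_q(t,s;v)$ differs by at most $C_qt^{1/3}\|v\|^2$ from
\[
\iint\|q_\xi E_s(\xi)E_{s'}(\eta)v\|^2\,d\xi\,d\eta.
\]
The same holds for $\cN_q(t,s';v)$, with $q_\eta$ in place of $q_\xi$. By the resolvent identity, $q_\xi-q_\eta$ is the product of $(L_\xi-L_\eta)/t$ and an element of $\A$ of norm at most $C_q$. Also
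\[
L_\xi-L_\eta=\big[\phi(\eta)-\phi(\xi)-\nabla\phi(\xi)\cdot(\eta-\xi)\big]
+\big(\nabla\phi(\eta)-\nabla\phi(\xi)\big)\cdot(T'-\eta).
\]
Since $\eta-\xi=(T'-\xi)-(T'-\eta)$, this is a quadratic form, with bounded coefficients, in the $T_j-\xi_j$ and $T_j-\eta_j$. By \eqref{eq:moment}, the square roots of the two double integrals differ by at most $C_qt^{4/3}t^{-1}\|v\|$. Both are at most $C_q\|v\|$, and \eqref{eq:change} follows.

\smallskip
\emph{Step 2: the square function.} Let $u$ be a witness for $\Y$. Choose $t_0\to0$ so slowly that $\phi(0)=o(t_0)$ and $T_lu=o(t_0)$ for $l\le p$. Put $t_k=8^{-k}t_0$ and $s_k=t_k^{2/3}$. For $\alpha=(\xi,t)$ with $t_{k+1}<t\le t_k$, write
\[
E=E_{s_k}(\xi),\qquad G=g(L_\xi/t),\qquad P=1-G,\qquad\psi=GP,
\]
and let $d\nu=d\xi\,dt/t$. Then $G$ and $P$ are contractions, and $t\,\partial_tG=\psi$.

For each $n$, we have $\cN_q(t_k,s_k;v)\to0$ as $k\to\infty$, because the $T_l$ have spectrum in $\Pi$. (Use \eqref{eq:planch} if $p\ge2$; if $p=1$ then $G\to0$.) Integrate the $t$-derivative of $\cN_q(t,s_k;v)$ over each $[t_{k+1},t_k]$, and use \eqref{eq:change} to pass from $s_k$ to $s_{k+1}$. Summing over $k$, we obtain
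\begin{equation}\label{eq:tele}
\Big|\cN_q(t_0,s_0;v)-\int2\re\langle q'(G)\psi Ev,\,q(G)Ev\rangle\,d\nu\Big|
\le C_q\,t_0^{1/3}\|v\|^2.
\end{equation}

From $\|1-2P\|\le1$ we get $\re P\ge P^*P$ and $\re P\ge PP^*$. So the choice $q(z)=z$ gives
\begin{equation}\label{eq:upper}
\int\big(\|\psi Ev\|^2+\|P^*GEv\|^2\big)\,d\nu\le2\|v\|^2.
\end{equation}

Next fix $N\ge1$, and define $q$ by $q(0)=0$ and $q'(z)=c_Nz^{N-1}(1-z)^N$, where $c_N=N\binom{2N}N$. Then $q(1)=1$, so $q(z)=z+z(1-z)r(z)$ for a polynomial $r$. Estimating on $|z|=2$ shows that $|r|\le C^N$ on $\D$, with $C$ independent of $N$. Hence $\|r(G)\|\le C^N$. The integrand in \eqref{eq:tele} is now
\[
2c_N\re\big\langle\psi^NEv,\ P^*GEv+P^*r(G)\psi Ev\big\rangle.
\]
By \eqref{eq:upper} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:lower}
\cN_q(t_0,s_0;u)\le C^N\Big(\int\|\psi^NEu\|^2d\nu\Big)^{1/2}+o(1).
\end{equation}
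Uniformly for $|\xi|\le s_0$, we have $L_\xi u=o(t_0)+O(s_0^2)=o(t_0)$. Therefore
\[
q(g(L_\xi/t_0))u=u+o(1),\qquad g\big((T_j-\xi_j)/s_0\big)u=g(-\xi_j/s_0)u+o(1).
\]
So the limit of the left side of \eqref{eq:lower} is at least a positive constant independent of $N$.

Put $\beta_\alpha=\psi E$ and $Z_{\alpha,j}=(T_j-\xi_j)/\sqrt t$ for $2\le j\le p$. Conditions (i) and (iii) of Lemma~\ref{lem:select} follow from \eqref{eq:upper} and \eqref{eq:lower}. By \eqref{eq:moment}, the integral in (ii) is $O(t_0^{1/3})$. So, for some $\xi$ and some $t\le t_0$, we can adjoin the $Z_{\alpha,j}$ and $\psi-\zeta$ with $\zeta\ne0$. Adjoin also $G-\gamma$, by Lemma~\ref{lem:proj}. Then $\gamma(1-\gamma)=\zeta$, so $\gamma\ne0,1$. By \eqref{eq:unb} we arrive at a consistent enlargement of $\Y$ that contains
\begin{equation}\label{eq:half}
L_\xi/t-\omega\quad\text{and}\quad(T_j-\xi_j)/\sqrt t,\quad 2\le j\le p,
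\end{equation}
where $\omega\ne0$ is fixed and $\im\omega\ge0$.

\smallskip
\emph{Step 3: localizing $T'$ on the scale $t$.} Suppose that $p\ge2$, and let $u$ be a witness for the enlarged set. For $\sigma\ge0$ put $\Lambda=C\sum_j\sigma_j$, with $C$ so large that $\Lambda L_\xi-\sigma\cdot T'$ is dissipative. Then
\[
\|e^{i\sigma\cdot T'/t}u\|\ge\|e^{i\Lambda L_\xi/t}u\|\to e^{-\Lambda\im\omega},
\]
locally uniformly in $\sigma$. By \eqref{eq:planch}, with $C_1=2+2C\im\omega$,
\[
\lim\int\|E_{t,N+1}(\eta)u\|^2d\eta\ge\Big(2\pi\binom{2N}{N}C_1^{-2N-1}\Big)^{p-1}.
\]
So Lemma~\ref{lem:select} applies to $\beta_\eta=E_{t,1}(\eta)$ and $\psi_\eta=\prod_jg((T_j-\eta_j)/t)$. For some $\eta$ we can adjoin $\psi_\eta-\zeta$ with $\zeta\ne0$, and then $g((T_j-\eta_j)/t)-\gamma_j$ for each $j$. As $\prod_j\gamma_j=\zeta$, no $\gamma_j$ is zero. By \eqref{eq:unb} and \eqref{eq:real}, we can adjoin $(T_j-y_j)/t$, $2\le j\le p$, with $y'$ real.

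Comparison with \eqref{eq:half} shows that $y'-\xi=o(\sqrt t)$. So, for any $p\ge1$, a witness $u$ now satisfies
\[
T_1u=\big(\phi(\xi)+\nabla\phi(\xi)\cdot(y'-\xi)+t\omega\big)u+o(t)
=\big(\phi(y')+t\omega\big)u+o(t).
\]
By \eqref{eq:real}, $\omega$ is real. Put $y_1=\phi(y')+t\omega$, and replace $t$ by $|\omega|t$. Since $T_lu\to0$ and $t\to0$, we have $y\to0$. In particular $y'$ lies in the ball where $\phi$ was not altered.
\end{proof}

Now we allow some of the slopes to degenerate.

\begin{lemma}\label{lem:graph}
Let $\Y$ be consistent and confined to $(-1,1)^p$. Let $\phi$ be a real $C^2$ function on $(-1,1)^{p-1}$ with
\[
0<-\partial_j\phi\le C,\qquad|\partial_k\partial_j\phi|\le C|\partial_j\phi|.
\]
Then $\Y$ avoids the graph $x_1=\phi(x')$.
\end{lemma}

\begin{proof}
If $\phi(0)\not\to0$, it suffices to shrink the cube by a fixed factor. So assume that $\phi(0)\to0$. By the second inequality, $|\partial_j\phi|$ is comparable throughout the cube to $\varepsilon_j=|\partial_j\phi(0)|$. Let $I=\{1\}\cup\{j:\varepsilon_j\not\to0\}$, and let $\varepsilon=\max_{j\notin I}\varepsilon_j$, with $\varepsilon=0$ if $I=J$. We use downward induction on the size of $I$.

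Apply Lemma~\ref{lem:hyp} in the variables indexed by $I$, setting the other arguments of $\phi$ equal to $0$. This gives $y$ and $t$, both tending to $0$. Put $t^*=\max(t,\varepsilon)$, and rescale by $x_l\mapsto(x_l-y_l)/t^*$ for $l\in I$ only. We obtain a consistent set confined to the new unit cube, which lies in the old one. The rescaled function $\tilde\phi$ satisfies the hypotheses of the lemma: its slopes are unchanged for $j\in I$, and are comparable to $\varepsilon_j/t^*\le1$ for $j\notin I$.

If $t^*=t$, then $|\tilde\phi(0)|=1$ and we are done. Otherwise $t^*=\varepsilon$, and the set $I$ belonging to $\tilde\phi$ is strictly larger.
\end{proof}

\begin{prop}\label{prop:avoid}
A null set $\Sigma\subseteq\R^J$ that belongs, for every $n$, to one fixed definable family of null sets is avoidable.
\end{prop}

\begin{proof}
We use induction on $p$. If $p=1$, then $\Sigma$ has a bounded number of points, and Lemma~\ref{lem:graph} applies to each. Let $p\ge2$. Sets of kind (i) in Lemma~\ref{lem:null} are avoidable by induction. So it suffices to show that a consistent set $\Y$ avoids a graph $M$ of kind (ii).

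First avoid $\overline M\setminus M$. After rescaling, we may assume that $\Y$ is confined to $(-1,1)^p$ and that $M$ is relatively closed in this cube. The level sets $\{\phi=\pm\frac12\}$ are null and belong to a fixed definable family. By induction we can confine an enlargement of $\Y$ to a box $Q'\subseteq(-1,1)^{p-1}$ that misses them. The set
\[
\{x'\in Q'\cap\Omega:|\phi(x')|<\tfrac12\}
\]
is then both open and closed in $Q'$. If it is empty, the box $(-\frac12,\frac12)\times Q'$ misses $M$.

Otherwise it is all of $Q'$. Rescale so that $Q'=(-2,2)^{p-1}$. Condition \eqref{eq:logder} is invariant under rescaling, and gives $|\partial_k\partial_j\phi|\le C|\partial_j\phi|$ on $(-1,1)^{p-1}$. The values of $\partial_j\phi$ on this cube are thus comparable to one another, and since $|\phi|<\frac12$ they are bounded. Lemma~\ref{lem:graph} completes the proof.
\end{proof}

\subsection{Bad boxes}

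Assume that $J_0\ne\emptyset$. Given $c\in\Pi^{J_0}$ and $z\in\overline\Pi^{J_0}$, extend them to $m$-tuples by setting $c_l=z_l=z_l^0$ at the interior indices. Put
\[
\tilde a_c(z)=a_{\kappa(c)}(\kappa(z)),\qquad\text{where }\kappa=(\kappa_1,\dots,\kappa_m).
\]
The $l$-th component of $\mu_{\kappa(c)}(\kappa(z))$ is a unimodular constant times $(z_l-c_l)/(z_l-\overline{c_l})$.

Call a box $Q(x,t)\subseteq(-1,1)^{J_0}$ \emph{$\eta$-bad} if $|\tilde a_c(x)|\le\eta$ for all $c$ with $\im c\ge\eta t$. A \emph{chain} is a finite list of boxes $Q(x^i,t^i)$ with $x^i+t^i\le x^{i+1}-t^{i+1}$.

\begin{lemma}\label{lem:chain}
There are fixed $\eta>0$ and $L$ such that no chain consists of $L$ boxes that are $\eta$-bad.
\end{lemma}

\begin{proof}
Suppose not. Diagonalizing, we find $\eta\to0$ and a chain of $\eta$-bad boxes whose length tends to infinity. Color each triple $i<j<k$ by the set of $l$ for which $x_l^j-x_l^i\le x_l^k-x_l^j$. By Ramsey's theorem we may assume that all triples have the same color. If $l$ belongs to this color, let $b_l$ be the first of the $x_l^i$ and put $\sigma_l=1$. If not, let $b_l$ be the last and put $\sigma_l=-1$.

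Apart from the two end terms, we can write $x^i=b+\sigma e^{s^i}$. Then $t^i\le e^{s^i}\le2$, and $\sigma_ls_l^i$ increases by at least $\log2$ at each step. Hence we can select any fixed number of terms, far from each other and from the ends, so that
\begin{equation}\label{eq:lac}
e^{s^i}\to0,\qquad\sigma_l(s_l^j-s_l^i)\to+\infty\quad\text{for } i<j\text{ and all } l.
\end{equation}

Let $\Xi$ be the set of $s$ such that $Q(b+\sigma e^s,t)$ is $\eta$-bad for some $t\le e^s$. Let $D(s)$ be the distance from $s$ to $\Xi$ in the sup norm. The function $e^{D(\log r)}$ belongs to a fixed definable family. By Lemma~\ref{lem:affine}, at each point $D$ is within $C$ of one of finitely many functions $\Lambda_j(s)=\gamma_j+\theta_j\cdot s$, with the $\theta_j$ fixed and rational.

If enough terms were selected, two of them, say $s$ and a later one $s'$, have the same set $I$ of indices $j$ for which the value of $\Lambda_j$ is bounded. Then $s'-s$ lies within a bounded distance of the rational subspace $\bigcap_{j\in I}\theta_j^\perp$. By \eqref{eq:lac}, this subspace contains a fixed integer vector $\theta$ with $\sigma_l\theta_l>0$ for all $l$.

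Fix $\tau>0$. As $D(s)=0$, the number $D(s+\tau\theta)$ is bounded. So the index $j$ that approximates it lies in $I$, and for this index $\Lambda_j(s+\tau\theta)=\Lambda_j(s)$. Hence there is a fixed $C_1$, independent of $\tau$, and a vector $v$ with
\[
s+v\in\Xi,\qquad|v-\tau\theta|\le C_1.
\]
Put $w(\tau)=\lim\sigma e^v$.

Now fix $\omega\in\Pi^{J_0}$, put $c=b+e^s\omega$, and let
\[
H_\omega(w)=\lim\tilde a_c(b+e^sw).
\]
Since $e^s\to0$ and the functions $A_\beta(\kappa(c),\cdot)$ are equicontinuous on $\overline\D^m$, this limit is locally uniform on $\overline\Pi^{J_0}$, and is a polynomial in the $(w_l-\omega_l)/(w_l-\overline{\omega_l})$. Also $H_\omega(\omega)=1$. The bad box attached to $s+v$ has $t_l=O(e^{s_l})$, so $\im c\ge\eta t$. It follows that $H_\omega(w(\tau))=0$.

The common real zeros of the rational functions $H_\omega$ form an algebraic set, which contains every $w(\tau)$. By definable choice it contains a definable arc $\gamma(\rho)$, analytic for large $\rho$, on which each $\sigma_l\gamma_l(\rho)\rho^{-\theta_l}$ stays between two positive constants. The Puiseux expansion shows that all $\gamma_l'(\rho)$ are positive for large $\rho$. For such a $\rho$ and small $\varepsilon>0$, the point $\omega=\gamma(\rho+i\varepsilon)$ lies in $\Pi^{J_0}$. By analytic continuation it is a zero of $H_\omega$. This contradicts $H_\omega(\omega)=1$.
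\end{proof}

\subsection{The Proof of the Localization Theorem}

Suppose first that $J_0\ne\emptyset$, and take $\eta$ and $L$ from Lemma~\ref{lem:chain}. We argue as in Mirsky's theorem on chains and antichains \cite{Mi}. Let $D_0=\R^{J_0}$. For $j\ge1$, let $D_j$ be the set of $y$ such that some chain of $j$ boxes, all $\eta$-bad, has $x^j+t^j\le y$. These sets decrease, they belong to a fixed definable family, and $D_L$ is empty.

If $y\in\overline{D_j}$, then any point larger than $y$ in every coordinate is interior to $D_j$. So $\partial D_j$ is null. If $Q(x,t)$ is $\eta$-bad and $j$ is the largest index with $x-t\in D_j$, then $x+t\in D_{j+1}$. So the closure of every $\eta$-bad box meets some $\partial D_j$.

By Proposition~\ref{prop:avoid}, some consistent set is confined to a box $Q(x,t)\subseteq(-1,1)^{J_0}$ that misses all the $\partial D_j$. After halving $t$, its closure misses them too, so it is not $\eta$-bad. Choose $c$ with $\im c\ge\eta t$ and $|\tilde a_c(x)|>\eta$, and extend $c$ and $z=x$ to $m$-tuples as above. If $J_0=\emptyset$, use instead the set $\Y_0$, with $c=z=z^0$ and $\eta=\frac12$.

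In either case $|a_{\kappa(c)}(\kappa(z))|>\eta$, and we have a unit vector $u$ with $X^{-1}u\to0$ and
\[
(T_l-z_l)u=o\big(\min(1,\im c_l)\big),\qquad1\le l\le m.
\]
(The $z_l^0$ are bounded, because $T_l-ih_l\in\Y_0$.) Now $\|(T_l-\overline{c_l})^{-1}\|\le1/\im c_l$, and
\[
\frac{T_l-c_l}{T_l-\overline{c_l}}-\frac{z_l-c_l}{z_l-\overline{c_l}}
=\frac{(c_l-\overline{c_l})(T_l-z_l)}{(T_l-\overline{c_l})(z_l-\overline{c_l})}.
\]
So this difference, applied to $u$, tends to $0$. The same identity with $i$ in place of $c_l$ shows that $S_lu-\kappa_l(z_l)u\to0$. Expanding the $A_\beta$ in their Taylor series, whose coefficients decay geometrically and uniformly, we get
\[
a_{\kappa(c)}(S)u-a_{\kappa(c)}(\kappa(z))u\to0.
\]
But $a_{\kappa(c)}(S)u=\big(a_{\kappa(c)}(S)X\big)X^{-1}u\to0$ by \eqref{eq:fail}. This contradiction proves Theorem~\ref{thm:loc}.\qed

\section{Denominators}\label{sec:den}

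\begin{definition}
A function $f$ on $G_\delta$ has \emph{bounded local interpolants} if for each $N$ there are $r\in(0,1)$ and $M$ with the following property. Whenever $c\in\D^m$ and $\Lambda\subseteq\delta^{-1}(B(c,r))$ has at most $N$ points, some $F\in O(r\D^m)$ with $|F|\le M$ satisfies $f=F\circ\mu_c\circ\delta$ on $\Lambda$.
\end{definition}

\begin{theorem}\label{thm:den}
Suppose that $f$ is holomorphic near $K_\delta$ and has bounded local interpolants. Then there are tame families $(a_c)$ and $(b_c)$ such that, for all $c\in\D^m$,
\[
a_c(c)=1\quad\text{and}\quad(a_c\circ\delta)\,f=b_c\circ\delta\ \text{ on }G_\delta.
\]
\end{theorem}

\subsection{Some Results on Coherent Sheaves}

We need the local flattening theorem of Hironaka, Lejeune-Jalabert and Teissier \cite{HLT}.

\begin{theorem}\label{thm:flat}
Let $V$ and $P$ be complex manifolds, let $\cG$ be a coherent sheaf on $V\times P$, and let $(v^0,y^0)\in V\times P$. There are finitely many maps $\pi:\tilde V\to V$, each a finite composite of local blowings-up with nowhere dense centers, and compact sets $\tilde K\subseteq\tilde V$, with the following properties. The sets $\pi(\tilde K)$ cover a neighborhood of $v^0$, and the strict transform $\tilde\cG$ of $\cG$ on $\tilde V\times P$ is flat over $\tilde V$ at each point of $\pi^{-1}(v^0)\times\{y^0\}$.
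\end{theorem}

The theorem is stated in \cite{HLT} for morphisms of complex spaces. The form above follows on giving $V\times P$ the structure sheaf $\cO\oplus\cG$, with $\cG^2=0$. The strict transform is a coherent quotient of the pull-back of $\cG$, and equals the pull-back wherever $\cG$ is flat over $V$.

The second result is the relative Theorem A of Grauert and Remmert \cite{GR}, applied to $\cE\otimes\cO(k,\dots,k)$ for large $k$.

\begin{theorem}\label{thm:GR}
Let $L$ be a compact subset of a Stein space $Y$, and let $\cE$ be a coherent subsheaf of $\cO^2$ on $Y\times(\mathbb P^1)^m$. Then finitely many pairs of polynomials in $w\in\C^m$, with coefficients holomorphic near $L$, generate $\cE$ at every point of $L\times\C^m$.
\end{theorem}

\subsection{The Proof of the Denominator Theorem}

Choose $W$ in the domain of $f$, and $R$, by Lemma~\ref{lem:proper}. The proper map $\delta:W\to R\D^m$ is finite, since its fibers are compact analytic subsets of $\C^d$. Let $V=\C^m\times\C^m$, with coordinates $(c,c')$, and $P=R\D^m\times(\mathbb P^1)^m$, with coordinates $(z,w)$. Define $\mathcal X\subseteq V\times W\times(\mathbb P^1)^m$ by the homogenized equations
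\[
\delta_l(\lambda)-c_l=w_l\big(1-c_l'\delta_l(\lambda)\big),\qquad1\le l\le m.
\]
Setting $z=\delta(\lambda)$ gives a finite map $\mathcal X\to V\times P$. So the pairs $(A,B)$ with $Af=B$ on $\mathcal X$ form a coherent subsheaf $\cE$ of $\cO^2$ on $V\times P$. Put $\cG=\cO^2/\cE$. Over $V^*=\{c_lc_l'\ne1\text{ for all }l\}$, a M\"obius change of the variables $w_l$ turns the equations into $w=\delta(\lambda)$. Thus $\mathcal X$ and $\cG$ are product families over $V^*$, and $\cG$ is flat there.

Fix $c^0\in\overline\D^m$ and $R'\in(1,R)$. Apply Theorem~\ref{thm:flat} with $v^0=(c^0,\overline{c^0})$ and $y^0=(c^0,0)$, and write $\tilde\cG=\cO^2/\tilde\cE$. Cover each $\tilde K$ by finitely many compact sets $\Theta$, each the intersection of a local model of $\tilde V$ with a small closed ball. For each $\Theta$, Theorem~\ref{thm:GR} gives finitely many pairs $(A_i,B_i)$ of functions of $(\tau,z,w)$, polynomial in $w$, that generate $\tilde\cE$ on $\Theta\times R'\overline\D^m\times\C^m$. Let
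\[
\Theta^*=\{\tau\in\Theta:\pi(\tau)=(c,\bar c)\text{ for some }c\in\D^m\}.
\]
For $\tau\in\Theta^*$ and the corresponding $c$, we have
\begin{equation}\label{eq:AB}
A_i(\tau,\delta,\mu_c\circ\delta)\,f=B_i(\tau,\delta,\mu_c\circ\delta)\quad\text{on }G_\delta.
\end{equation}

\begin{claim}\label{claim}
If $\tau^0\in\overline{\Theta^*}$ and $\pi(\tau^0)=v^0$, then $A_i(\tau^0,c^0,0)\ne0$ for some $i$.
\end{claim}

Grant the claim. By compactness, $\max_i|A_i(\tau,c,0)|$ is bounded below for those $\tau\in\Theta^*$ whose $c$ is near $c^0$. Cover $\overline\D^m$ by finitely many such neighborhoods, small enough for the covering property in Theorem~\ref{thm:flat}. We find $\varepsilon>0$ such that for each $c\in\D^m$ there are $\Theta$, from a finite list, $\tau\in\Theta^*$ lying over $(c,\bar c)$, and $i$, with $|A_i(\tau,c,0)|\ge\varepsilon$. The map $\pi$ and the coefficients of $A_i$ and $B_i$ are definable on the compact sets in question. So these choices can be made definably in $c$. By \eqref{eq:AB}, the tame families
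\[
a_c(z)=\frac{A_i(\tau,z,\mu_c(z))}{A_i(\tau,c,0)},\qquad
b_c(z)=\frac{B_i(\tau,z,\mu_c(z))}{A_i(\tau,c,0)}
\]
have the properties required in Theorem~\ref{thm:den}.

\begin{proof}[Proof of Claim~\ref{claim}]
By curve selection there is a real analytic arc $\tau(s)$ with $\tau(0)=\tau^0$ and $\tau(s)\in\Theta^*$ for small $s>0$. Extend it holomorphically to a small disk. Then $\pi(\tau(s))\in V^*$ for $s\ne0$. Pull $\tilde\cG$ back along this disk, and let $\mathcal M$ be its stalk at $(s,z,w)=(0,c^0,0)$. If $\cR$ is the ring of holomorphic germs at that point, then $\mathcal M$ is the quotient of $\cR^2$ by the submodule generated by the pairs $(A_i,B_i)(\tau(s),z,w)$. By flatness, $s$ is not a zero divisor on $\mathcal M$.

Let $\Gamma$ be the closure of
\[
\{(s,\lambda,w):s\ne0,\ (\pi(\tau(s)),\lambda,w)\in\mathcal X\}.
\]
It is an analytic set of pure dimension $d+1$, with no component in $\{s=0\}$. Let $\Gamma_0$ be the finite set of its points with $s=0$, $\delta(\lambda)=c^0$ and $w=0$. Let $\mathcal B$ be the ring of germs along $\Gamma_0$ of holomorphic functions on $\Gamma$, and let $\cR'$ be the image of $\cR$ in $\mathcal B$ under $z=\delta(\lambda)$.

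It suffices to prove that $f\in\cR'$. For if $f$ is the image of $F\in\cR$, then the class of $(1,F)$ in $\mathcal M$ is supported in $\{s=0\}$. It is therefore annihilated by a power of $s$, and so is zero. Hence $1$ lies in the ideal generated by the $A_i(\tau(s),z,w)$, which gives the claim.

Suppose then that $f\notin\cR'$; in particular $\Gamma_0\ne\emptyset$. Choose linear forms $y_1,\dots,y_d$ in $(z-c^0,w)$ so that $(s,y)$ exhibits $\Gamma$, near $\Gamma_0$, as a finite branched cover of a neighborhood of $0\in\C^{1+d}$, with $\Gamma_0$ as the fiber over $0$. Let $e_1,\dots,e_q$ generate $\mathcal B$ over $\cR_0=\C\{s,y\}$, and let $\Tr:\mathcal B\to\cR_0$ be the sum over the sheets. Since $\mathcal B$ is reduced and separates the points of a generic fiber, the $\cR_0$-linear map
\[
\iota(h)=\big(\Tr(he_j)\big)_{j=1}^q
\]
is injective. By Krull's intersection theorem, $\iota(f)\notin\iota(\cR')+(y)^k\cR_0^q$ for some $k$.

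The module $\cR_0^q/(y)^k\cR_0^q$ is free of finite rank over $\C\{s\}$. By the elementary divisor theorem, there are meromorphic germs $\gamma_{j,\alpha}(s)$ such that
\[
\ell(h)(s)=\sum_{j,\,|\alpha|<k}\gamma_{j,\alpha}(s)\,\partial_y^\alpha\Tr(he_j)(s,0)
\]
is holomorphic at $0$ for every $h\in\cR'$, while $\ell(f)$ has a pole. Replace each derivative by the corresponding difference quotient with step $s^K$, where $K\ge1$ exceeds the orders of the poles of the $\gamma_{j,\alpha}$. This changes each $\ell(h)$ by a holomorphic germ, so both properties persist. For small $s>0$ we now have
\[
\ell(h)(s)=\sum_{x\in\Lambda_s}\gamma_x\,h(x),\qquad\gamma_x=O(s^{-K'}),
\]
where $\Lambda_s$ consists of the points of $\Gamma$ over the grid points $(s,s^K\alpha)$, $|\alpha|<k$. Both $K'$ and a bound $N$ for the size of $\Lambda_s$ are independent of $s$.

Each $w_l$ satisfies a monic equation over $\cR_0$ whose lower coefficients vanish at $0$. So $w=O(s^\varepsilon)$ on $\Lambda_s$, for some $\varepsilon>0$. On $\Lambda_s$ we also have $w=\mu_c(\delta(\lambda))$, where $\pi(\tau(s))=(c,\bar c)$. As $f$ has bounded local interpolants, for small $s>0$ there is a function $F_s(w)=\sum_\beta F_{s,\beta}w^\beta$, bounded by $M$ on $r\D^m$, that agrees with $f$ on $\Lambda_s$. Taking $D\ge K'/\varepsilon$, we get
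\[
\ell(f)(s)=\sum_{|\beta|\le D}F_{s,\beta}\,\ell(w^\beta)(s)+O(1).
\]
Since $w^\beta\in\cR'$, the right side is bounded as $s\downarrow0$. But $\ell(f)$ has a pole. This contradiction proves the claim, and with it Theorem~\ref{thm:den}.
\end{proof}

\section{The Oka Extension Theorem on Arbitrary Polyhedra}\label{sec:oka}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two forms of (a) are equivalent by Theorem~\ref{thm:AM}. Clearly (a) implies (b) and (d), and (b) implies (c). Condition (c) gives bounded local interpolants. So does (d), by Theorem~\ref{thm:AM} with $E=\Lambda$, because a member of $\fgen$ with spectrum in a set of $N$ points has size at most $N$.

It remains to deduce (a) from the existence of bounded local interpolants. Take $(a_c)$ and $(b_c)$ from Theorem~\ref{thm:den}. For $T\in\fgen$, apply Theorem~\ref{thm:loc} with $S=\delta(T)$ and $X=f(T)$. This gives
\[
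\|f(T)\|\le C\sup_c\|a_c(S)f(T)\|=C\sup_c\|b_c(S)\|\le C\sup_c\|b_c\|_m.
\]
The right side is independent of $T$, and is finite by \eqref{eq:tame}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:utile}]
Conditions (a), (b) and (c) are equivalent by Theorem~\ref{thm:bounding}. Conditions (c), (d) and (e) are equivalent by Theorem~\ref{thm:main}, applied to the coordinate functions.
\end{proof}

\begin{example}
We check condition (e) for Example~\ref{ex:node}. The function $2(z_1-z_2)/(1-z_2)$ is a left inverse for $\delta$. For fixed $r$, it is uniformly bounded on the balls $B(c,r)$ that meet $\delta(\frac12\D)$. Also
\[
\frac{1+\delta_2(\pm\lambda)}{1-\delta_2(\pm\lambda)}=\frac{1\mp\lambda+\lambda^2}{1-\lambda^2},
\]
so the pseudohyperbolic distance from $\delta_2(\lambda)$ to $\delta_2(-\lambda)$ is at least $|\lambda|/3$. If $r$ is small, any other ball $B(c,r)$ that meets $\delta(\D)$ therefore meets only one of its two sheets over the $z_1$-disk. On such a ball, a branch of $\sqrt{z_1}$ is a left inverse. Thus $\delta$ is utile.

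By contrast, $\delta(\lambda)=(\lambda^2,\frac12\lambda(1-\lambda^2))$ also embeds $\D$ as a closed submanifold of $\D^2$, but is not utile. The hyperbolic distance from $\delta(x)$ to $\delta(-x)$ tends to $0$ as $x\uparrow1$, so (e) fails by the Schwarz lemma. Examples of this type go back to \cite{Al}.
\end{example}

\begin{example}
No single size of matrix suffices for all $\delta$ in Theorem~\ref{thm:main}(d), even when $d=1$ and $m=2$. Let $\delta=(\lambda^{N+1},\lambda^{N+2})$ and $f=\lambda^{N^2+N-1}$. The $N$ powers of $\lambda$ that precede $f$ are $\delta_1^{N-1-j}\delta_2^j$, $0\le j<N$. By the Cayley--Hamilton theorem, $\|f(T)\|\le2^N$ for all $T\in\fgen$ of size at most $N$. But $N^2+N-1$ is not a nonnegative integer combination of $N+1$ and $N+2$, so $f$ is not a holomorphic function of $\delta$.
\end{example}

\begin{remark}
Our proof gives no estimate for $\|f\|_{\delta,\mathrm{gen}}$ in terms of the constants $r$ and $M$ in Theorem~\ref{thm:main}(c). According to the recent preprint \cite{vN}, von Neumann's inequality for three commuting contractions does not hold up to a constant. Applied to the identity map of $\C^3$, that result shows that no such estimate can be independent of $f$. By the closed graph theorem, it also shows that (b) does not imply (a) when $f$ is only assumed to be bounded and holomorphic on $G_\delta$.
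\end{remark}

\end{document}
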